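\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\I}{\mathbb I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lac}{\lambda_{\rm ac}}
\newcommand{\io}{\int_\Omega}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title{Thermodynamics of rupturing rocks without viscous stress or strain gradients: energy-conserving solutions in three dimensions}
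\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A small-strain model for dynamic rupture of an elastoplastic porous rock is analyzed. It couples elastic waves with gradient damage, healing, water flow, and frictional heating. There is no Kelvin--Voigt stress and no gradient of the strain or of the plastic strain, and damage enters with the ordinary Laplacian. Existence of weak solutions that conserve energy exactly is proved in every dimension and for large data, for both rate-dependent and rate-independent damage. The usual staggered time discretization is shown to converge strongly along a subsequence. The degradation law is required not to become flat at large damage. This covers the undamped Ambrosio--Tortorelli model of dynamic fracture after an arbitrarily small change of its residual stiffness. The proof rests on a potential-theoretic fact: elastic waves do little work on sets of small capacity.
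\end{abstract}

\section{Introduction}
The energy released by a tectonic earthquake is divided into three parts. Some of it breaks rock in the fault zone, some becomes heat, and the rest is radiated as seismic waves. Continuum damage models \cite{LBA,LHB} aim at predicting this partition. The fault emerges in them as a thin region where an internal variable lowers the elastic moduli. Its growth emits waves, and the waves cause further damage. Under the name of \emph{dynamic phase-field fracture}, the same mechanism is a standard computational tool in engineering \cite{BLR,Bor}.

This paper is concerned with the existence of solutions for such models when the unbroken rock is truly elastic. We consider a small-strain version of the model of Roub\'\i\v cek and Stefanelli \cite{RS}, with the following ingredients:
\begin{itemize}
\item[$\circ$] \emph{rupture} and undamped \emph{seismic waves} in a heterogeneous, anisotropic medium;
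\item[$\circ$] \emph{healing} at a bounded rate;
\item[$\circ$] plastic slip and compaction with a temperature-dependent strength, as in \emph{flash heating};
\item[$\circ$] \emph{water flow} with a damage-dependent permeability.
\end{itemize}

The difficulty is already present in the core system for the displacement $u$ and the damage $\alpha$,
\begin{equation}\label{core}
\varrho\ddot u=\Div\big(\C(\alpha)E(u)\big),\qquad
\kappa\Delta\alpha-\chi'(\alpha)-\tfrac12\C'(\alpha)E(u){:}E(u)\in N_{[0,\infty)}(\dot\alpha),
\end{equation}
where $E(u)$ is the symmetric gradient and $N$ is the normal cone. The force driving damage is quadratic in the strain, so approximate strains must converge strongly. The wave equation offers no smoothing, and its coefficient is not known to be continuous. Moreover, the scaling $(u,\alpha)(\ell t,\ell x)$ of the principal part multiplies the energy by $\ell^{2-d}$, so the problem is energy-supercritical for $d=3$.

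Earlier work deals with this by adding terms. Larsen, Ortner, and S\"uli \cite{LOS} use a Kelvin--Voigt viscosity, as do \cite{LRTT,Rou19,DRS}. In \cite{Rou17,RS,RPT} the energy contains a strain gradient. Caponi \cite{Cap} keeps the body elastic but dissipates an $H^k$-norm of $\dot\alpha$ with $k>d/2$, and points out that no existence result is available for the undamped model with its energy balance. Heinemann and Kraus \cite{HK} treat an elastic body with a $p$-Laplacian, $p>d$, and obtain an energy \emph{inequality}. An inequality leaves open that energy disappears at small scales, and then the partition of energy is not determined.

The contribution of this paper has three parts.
\begin{itemize}
\item[(i)] We prove global existence of weak solutions with \emph{exact} energy conservation, without any of these additions (Theorem~\ref{thm:main}). To our knowledge this is the first such result in three dimensions, even for \eqref{core}.
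\item[(ii)] We show that no process satisfying the momentum equation and the one-sided damage inequality can lose energy (Theorem~\ref{thm:lower}). Hence an energy inequality is automatically an equality.
\item[(iii)] We obtain strong convergence, at every time, of a staggered scheme of the type used in \cite{BLR}.
\end{itemize}
The result has two limits. The stress is linear in the elastic strain at fixed damage, so the large strains and the non-Hookean term of \cite{RS} are not treated. Also, the stiffness must keep decreasing, however slightly, at large damage. The Ambrosio--Tortorelli law \cite{AT} with an exactly constant residual stiffness is therefore not covered, while arbitrarily small perturbations of it are; see Remark~\ref{rem:laws}.

Deriving a lower energy estimate from a stability condition is a standard idea for rate-independent systems \cite{DFT,MR}. Expressing a possible energy loss as a commutator goes back to \cite{CET}. What is new here is the way the two are combined. We test the wave equation and the damage inequality with the same central difference in time, and we compare the results without ever giving a meaning to the pointwise work. They match except where damage has large increments in time. Since damage is superharmonic up to lower-order terms, that set has small capacity, and we show that it receives little work.

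Section~\ref{sec:model} presents the model. The notion of solution and the main statements are in Section~\ref{sec:results}, and Section~\ref{sec:proof} contains the proofs. Section~\ref{sec:concl} discusses what is left open.

\section{Thermodynamical modeling}\label{sec:model}
Let $\Omega\subset\R^d$ be a bounded, connected, smooth domain, $I=[0,T]$, and $Q=I\times\Omega$. The unknowns are
\begin{align*}
&u:Q\to\R^d&&\text{displacement},\\
&\pi:Q\to\R^{d\times d}_{\rm sym}&&\text{inelastic strain, whose trace is the change of porosity},\\
&\zeta:Q\to\R&&\text{water content},\\
&\alpha:Q\to\R&&\text{damage (crack density)},\\
&\theta:Q\to[0,\infty)&&\text{temperature}.
\end{align*}
Table~\ref{tab} lists the remaining notation.

\begin{table}[ht]\centering\small
\begin{tabular}{|ll|ll|}\hline
$\varrho$&mass density&$R^*$&dual plastic potential\\
$\C_0,\C_1$&residual and damageable moduli&$\M$&hydraulic conductivity\\
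$g$&degradation law&$\nu$&damage viscosity, possibly $0$\\
$\chi$&stored energy of damage&$b$&maximal healing rate, possibly $0$\\
$\kappa$&length-scale coefficient&$f$&body force\\
$m,\beta$&Biot modulus and coefficient&$e_\flat$&imposed tectonic strain\\\hline
\end{tabular}
\caption{Material parameters and loads.}\label{tab}
\end{table}

\subsection{Stored energy}
The elastic strain is $e=E(u)+e_\flat-\pi$. The mechanical part of the free energy is
\[
\psi=\tfrac12\C(\alpha)e{:}e+\tfrac m2(\zeta-\tr\pi-\beta\tr e)^2+\chi(\alpha)+\tfrac\kappa2|\nabla\alpha|^2,
\qquad \C(\alpha)=\C_0+g(\alpha)\C_1 .
\]
It determines the pore pressure, the total stress, the effective stress, and the energy release rate:
\begin{equation}\label{forces}
p=m(\zeta-\tr\pi-\beta\tr e),\quad \sigma=\C(\alpha)e-\beta p\I,\quad S=\sigma+p\I,\quad Y=-\tfrac12g'(\alpha)\C_1e{:}e .
\end{equation}
If $\delta$ denotes any increment of $(u,\pi,\zeta,e_\flat)$, these definitions give
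\begin{equation}\label{algebra}
\sigma{:}E(\delta u)=\C(\alpha)e{:}\delta e+\tfrac1m p\,\delta p+S{:}\delta\pi-p\,\delta\zeta-\sigma{:}\delta e_\flat .
\end{equation}

\subsection{Thermodynamical system}
With unit heat capacity and conductivity, the system reads
\begin{subequations}\label{system}
\begin{align}
&\varrho\ddot u=\Div\sigma+f,&&\text{(momentum)}\label{mom}\\
&\dot\pi\in\partial_SR^*(\alpha,\theta;S),&&\text{(plastic flow)}\label{pla}\\
&\dot\zeta=\Div\big(\M(\alpha,\theta)\nabla p\big),&&\text{(water)}\label{wat}\\
&\lambda:=\nu\dot\alpha+\chi'(\alpha)-\kappa\Delta\alpha-Y\ge0,\quad \dot\alpha+b\ge0,\quad\lambda(\dot\alpha+b)=0,&&\text{(damage)}\label{dam}\\
&\dot\theta-\Delta\theta=r:=S{:}\dot\pi+\M(\alpha,\theta)\nabla p{\cdot}\nabla p+\nu\dot\alpha^2+b\lambda.&&\text{(heat)}\label{heat}
\end{align}
\end{subequations}
We impose $u=0$ on a relatively open, possibly empty, set $\Gamma_{\rm D}\subset\partial\Omega$ and zero traction on the rest of the boundary. The fluxes of $p$, $\alpha$, and $\theta$ vanish on $\partial\Omega$. The initial values of $(u,\dot u,\pi,\zeta,\alpha,\theta)$ are $(u_0,v_0,\pi_0,\zeta_0,\alpha_0,\theta_0)$.

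For a damage profile $a$, put
\[
\cW(t,a)=\io\frac\varrho2|\dot u(t)|^2+\frac12\C(a)e(t){:}e(t)+\frac{p(t)^2}{2m}\dd x,\qquad
\cH(a)=\io\chi(a)+\frac\kappa2|\nabla a|^2\dd x .
\]
Let $\cE(t,a)=\cW(t,a)+\cH(a)$ and $\cE(t)=\cE(t,\alpha(t))$. For smooth solutions, \eqref{algebra} yields the mechanical energy balance
\begin{equation}\label{balance}
\cE(t)+\int_0^t\!\!\int_{\overline\Omega}r=\cE(0)+\int_0^t\!\!\io f{\cdot}\dot u+\sigma{:}\dot e_\flat\dd x\dd s .
\end{equation}
Adding the heat equation gives the conservation of total energy,
\begin{equation}\label{total}
\cE(t)+\io\theta(t)\dd x=\cE(0)+\io\theta_0\dd x+\int_0^t\!\!\io f{\cdot}\dot u+\sigma{:}\dot e_\flat\dd x\dd s .
\end{equation}
Each term of $r$ is nonnegative, in accordance with the second law.

\begin{remark}[Degradation laws]\label{rem:laws}
Assumption (A2) below requires $g$ to be convex and strictly decreasing, with $|g'(\alpha)|$ decaying no faster than $\alpha^{-2}$. It holds in the following cases, where $g$ is continued affinely to $\alpha<0$.

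(a) $g(\alpha)=1/(1+\alpha)$. This corresponds to a compliance that is linear in the crack density, as in the micromechanics of cracked solids \cite{Kac}.

(b) Any positive, convex $C^{1,1}$ law with $g'<0$ on $[0,1]$, continued to $\alpha>1$ by the function $c_1/(\alpha+c_2)$ with the same value and slope at $1$. This includes shear moduli that decrease linearly on $[0,1]$, as in \cite{RS}.

(c) The Ambrosio--Tortorelli law in the form
\[
\C(\alpha)=\Big((1-\alpha)_+^2+\eta+\frac{\eta'}{1+\alpha}\Big)\C_1,
\]
with $\C_1$ uniformly positive definite and arbitrary $\eta,\eta'>0$. Only the artificial residual stiffness is changed: it lies between $\eta$ and $\eta+\eta'$.
\end{remark}

\begin{remark}[Healing]
Relation \eqref{dam} is the flow rule for the dissipation potential equal to $\frac\nu2\dot\alpha^2$ for $\dot\alpha\ge-b$ and to $+\infty$ otherwise. For $b=0$ damage is irreversible, and for $\nu=b=0$ it is also rate-independent. In general $\alpha\ge-bt$. If $\chi$ is nonincreasing on the negative axis, our solutions can be taken nonnegative, since passing to the positive part does not increase the functional in \eqref{step2}.
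\end{remark}

\begin{remark}[Plasticity]
A Drucker--Prager rock of Perzyna type corresponds to $R^*$ proportional to the squared distance of $S$ from a convex set containing $0$ and depending on $(\alpha,\theta)$. The choice $R^*=0$ is also allowed. Together with $\beta=\nu=b=0$ and $\pi_0=0$, it reduces the equations for $(u,\alpha)$ to \eqref{core} with loads.
\end{remark}

\section{Existence of weak solutions}\label{sec:results}
We write $L^2$, $H^1$ for the usual spaces on $\Omega$, whatever the target, and $\|\cdot\|$ for the norm of $L^2$. We set $V=\{v\in H^1(\Omega;\R^d):v=0\text{ on }\Gamma_{\rm D}\}$, $H^1_+=\{\phi\in H^1:\phi\ge0\}$, and $J=[-bT,\infty)$. Our assumptions are as follows.
\begin{itemize}
\item[(A1)] $\varrho,\C_0,\C_1$ are bounded and measurable in $x$, and $\operatorname{ess\,inf}\varrho>0$. The tensors are symmetric operators on $\R^{d\times d}_{\rm sym}$, with $\C_0$ uniformly positive definite and $\C_1$ positive semidefinite. The constants satisfy $m,\kappa>0$ and $\beta,\nu,b\ge0$.
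\item[(A2)] $g\in C^{1,1}(J)$ is positive and convex. For some $1<q\le2$ and $C>0$,
\[
C^{-1}\le-(1+|a|)^qg'(a)\le C,\qquad g''\le C|g'|\quad\text{a.e. on }J.
\]
\item[(A3)] $\chi:J\to[0,\infty)$ is convex, $\chi'$ is Lipschitz, and $\chi(a)\to\infty$ as $a\to\infty$.
\item[(A4)] $R^*$ is continuous, convex in $S$, and $0\le R^*(\alpha,\theta;S)\le C|S|^2$. The matrix $\M$ is continuous, symmetric, bounded, and uniformly positive definite.
\item[(A5)] $f\in L^2(I;L^2)$, $e_\flat\in H^1(I;L^2)$, $u_0\in V$, $v_0,\pi_0,\zeta_0\in L^2$, $\alpha_0\in H^1_+$, and $0\le\theta_0\in L^1(\Omega)$.
\item[(A6)] If $\nu=0$, the initial state is stable: $\cE(0,\alpha_0+\phi)\ge\cE(0,\alpha_0)$ for all $\phi\in H^1_+$.
\end{itemize}
Let $R(\alpha,\theta;\cdot)$ be the convex conjugate of $R^*(\alpha,\theta;\cdot)$. It is jointly lower semicontinuous, and $R(\alpha,\theta;P)\ge c|P|^2$. Let $K$ be the Neumann heat kernel of $\Omega$. It is nonnegative, continuous on $(0,\infty)\times\overline\Omega\times\overline\Omega$, and has unit mass.

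\begin{definition}[Weak formulation]\label{def}
An \emph{admissible process} is a quadruple $(u,\pi,\zeta,\alpha)$ that attains the initial data and has the regularity
\[
u\in L^\infty(I;V)\cap W^{1,\infty}(I;L^2),\quad \pi\in H^1(I;L^2),\quad
\zeta\in L^\infty(I;L^2)\cap H^1(I;(H^1)^*),\quad p\in L^2(I;H^1).
\]
The map $\alpha:I\to H^1$ is required to be bounded, with $\alpha(t)+bt$ nondecreasing in $t$. If $\nu>0$, it is also required to be continuous into $L^2$ and to lie in $H^1(I;L^2)$. In addition:
\begin{itemize}
\item[(i)] Equation \eqref{mom} holds in $L^2(I;V^*)$.
\item[(ii)] For a.e.\ $t$ and all $\phi\in H^1_+$,
\begin{equation}\label{VI}
\langle\lambda(t),\phi\rangle:=\io\big(\nu\dot\alpha+\chi'(\alpha)-Y\big)\phi+\kappa\nabla\alpha{\cdot}\nabla\phi\dd x\ge0 .
\end{equation}
\end{itemize}
An admissible process together with $\theta\in L^1(Q)$, $\theta\ge0$, is a \emph{weak solution} if moreover:
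\begin{itemize}
\item[(iii)] The flow rule \eqref{pla} holds a.e., and \eqref{wat} holds in $L^2(I;(H^1)^*)$.
\item[(iv)] With $r$ from \eqref{heat},
\begin{equation}\label{duhamel}
\theta(t,x)=\io K(t,x,y)\theta_0(y)\dd y+\int_0^t\!\!\int_{\overline\Omega}K(t{-}s,x,y)\,r(s)(\mathrm dy)\dd s .
\end{equation}
\item[(v)] The energy balance \eqref{balance} holds for every $t\in I$.
\end{itemize}
\end{definition}

Terms containing $\nu$ are omitted when $\nu=0$. For an admissible process, $\dot u$, $e$, and $p$ are weakly continuous into $L^2$, so $\cE(t)$ is defined for every $t$. Since $Y\ge0$, inequality \eqref{VI} shows that $Y(t)$ and $\lambda(t)$ belong to $(H^1)^*$, and that $\lambda(t)$ is a nonnegative measure on $\overline\Omega$. We denote by $\lac$ the density of the absolutely continuous part of $\lambda(t)\dd t$. When $\nu=0$, $\dot\alpha$ denotes the a.e.\ pointwise time derivative.

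For $\nu=0$, convexity makes \eqref{VI} equivalent to the unilateral minimality $\cE(t,\alpha(t)+\phi)\ge\cE(t,\alpha(t))$ for $\phi\in H^1_+$. For \eqref{core}, conditions (i), (ii), and (v) are thus the three requirements of \cite{LOS,Cap}, with all damping removed.

\begin{theorem}[Existence of weak solutions]\label{thm:main}
Let $d\ge1$ and let {\rm(A1)--(A6)} hold. Then there exists a weak solution. It satisfies \eqref{total} for every $t\in I$, and $\lac(\dot\alpha+b)=0$ a.e.\ in $Q$. If $\nu=0$, then \eqref{VI} holds for every $t$.

The solution is the limit of a subsequence of the scheme \eqref{step1}--\eqref{step3}. Along it, for every $t\in I$, the velocity, the elastic strain, and the pressure converge strongly in $L^2$, and the damage converges strongly in $H^1$.
\end{theorem}

The core of the proof is the following statement, in which
\[
\cP=\io S{:}\dot\pi-f{\cdot}\dot u-\sigma{:}\dot e_\flat\dd x-\langle\dot\zeta,p\rangle .
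\]

\begin{theorem}[No anomalous dissipation]\label{thm:lower}
Let {\rm(A1)--(A6)} hold. Every admissible process satisfies, for all $t\in I$,
\[
\cG(t):=\cE(t)-\cE(0)+\int_0^t\cP+\nu\|\dot\alpha\|^2+b\langle\lambda,1\rangle\dd s\ \ge\int_0^t\!\!\io\lac(\dot\alpha+b)\dd x\dd s\ \ge0 .
\]
\end{theorem}

When \eqref{wat} holds, the balance \eqref{balance} is the same as $\cG\equiv0$. It therefore suffices to prove \eqref{balance} with ``$\le$''.

\section{Convergence of staggered approximations}\label{sec:proof}
We first construct discrete solutions and extract an admissible process as their weak limit. We then prove Theorem~\ref{thm:lower}, and use it to upgrade weak convergence to strong convergence.

\subsection{Approximation and weak limits}
Let $T/\tau$ be an integer and $Dy^k=(y^k-y^{k-1})/\tau$. Set $v^k=Du^k$ and $e_\flat^k=e_\flat(k\tau)$, and let $f^k$ be the mean of $f$ over the $k$-th time step. The values with index $0$ are the initial data.

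At step $k$ we first solve, with the boundary conditions of Section~\ref{sec:model},
\begin{equation}\label{step1}
\varrho Dv^k=\Div\sigma^k+f^k,\quad
D\pi^k\in\partial_SR^*(\alpha^{k-1},\theta^{k-1};S^k),\quad
D\zeta^k=\Div(\M^{k-1}\nabla p^k).
\end{equation}
Here $\M^{k-1}=\M(\alpha^{k-1},\theta^{k-1})$, and $\sigma^k,S^k$ are computed from \eqref{forces} with the old damage $\alpha^{k-1}$. Next, $\alpha^k$ minimizes
\begin{equation}\label{step2}
\cH(a)+\io\frac12g(a)\C_1e^k{:}e^k+\frac\nu{2\tau}(a-\alpha^{k-1})^2\dd x
\qquad\text{over }a\in H^1,\ a\ge\alpha^{k-1}-b\tau .
\end{equation}
Define $Y^k$ and $\lambda^k$ by \eqref{forces} and \eqref{VI}, using $\alpha^k$, $e^k$, and $D\alpha^k$. Finally, we continue the temperature $\theta_\tau$ over the $k$-th step by \eqref{duhamel} with the source
\begin{equation}\label{step3}
r^k=S^k{:}D\pi^k+\M^{k-1}\nabla p^k{\cdot}\nabla p^k+\nu(D\alpha^k)^2+b\lambda^k,
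\end{equation}
and we let $\theta^k$ be the mean of $\theta_\tau$ over that step. We write $\bar y_\tau$ and $\underline y_\tau$ for the functions equal to $y^k$ and $y^{k-1}$ on $((k{-}1)\tau,k\tau]$, and to $y^0$ at $t=0$. The discrete energy $\cE^k$ is evaluated at $(v^k,e^k,p^k,\alpha^k)$.

\begin{proposition}[Discrete solutions and a priori estimates]\label{prop:est}
The scheme has a solution, with $\lambda^k\ge0$, $r^k\ge0$, and
\begin{equation}\label{denergy}
\cE^k+\tau\sum_{j\le k}r^j(\overline\Omega)\le\cE(0)+\tau\sum_{j\le k}\io f^j{\cdot}v^j+\sigma^j{:}De_\flat^j\dd x .
\end{equation}
Uniformly for small $\tau$, the following hold:
\begin{itemize}
\item[$\circ$] $u^k$ and $\alpha^k$ are bounded in $H^1$, and $v^k,\pi^k,\zeta^k$ are bounded in $L^2$;
\item[$\circ$] $D\bar\pi_\tau$, $\nabla\bar p_\tau$, and $\nu D\bar\alpha_\tau$ are bounded in $L^2(Q)$;
\item[$\circ$] $\bar r_\tau$ has bounded mass on $\overline Q$.
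\end{itemize}
\end{proposition}

\begin{proof}
Write $\zeta=\zeta^{k-1}-\tau\Div j$, where $j,\Div j\in L^2$ and $j$ has zero normal trace. Then \eqref{step1} is the optimality system in $(u,\pi,j)$ of the convex functional
\begin{align*}
\io&\frac{\varrho}{2\tau^2}|u-u^{k-1}-\tau v^{k-1}|^2+\frac12\C(\alpha^{k-1})e{:}e+\frac{p^2}{2m}\\
&+\tau R\Big(\alpha^{k-1},\theta^{k-1};\frac{\pi-\pi^{k-1}}\tau\Big)+\frac\tau2(\M^{k-1})^{-1}j{\cdot}j-f^k{\cdot}u\dd x .
\end{align*}
It is lower semicontinuous, and it is coercive by Korn's inequality. So it has a minimizer. The same holds for \eqref{step2}, because $a$ is bounded below and $\chi$ grows at least linearly.

Bounded nonnegative variations in \eqref{step2} give $\langle\lambda^k,\phi\rangle\ge0$. This extends to $H^1_+$ by monotone convergence, and $\lambda^k\in(H^1)^*$. Small variations along $\min(D\alpha^k+b,n)$ are admissible with either sign. Letting $n\to\infty$ gives $\langle\lambda^k,D\alpha^k+b\rangle=0$. Also $S^k{:}D\pi^k=R+R^*\ge0$, so $r^k\ge0$.

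Test the momentum equation by $u^k-u^{k-1}$, and use \eqref{algebra} and convexity. This bounds the change of energy at fixed damage $\alpha^{k-1}$ by
\[
\tau\io f^k{\cdot}v^k+\sigma^k{:}De^k_\flat-S^k{:}D\pi^k-\M^{k-1}\nabla p^k{\cdot}\nabla p^k\dd x .
\]
By convexity of $g$ and $\chi$, replacing $\alpha^{k-1}$ by $\alpha^k$ changes the energy by at most
\[
\tau\langle\lambda^k,D\alpha^k\rangle-\tau\nu\|D\alpha^k\|^2=-\tau b\langle\lambda^k,1\rangle-\tau\nu\|D\alpha^k\|^2 .
\]
Summation gives \eqref{denergy}. Since $\|v^k\|^2+\|\sigma^k\|^2\le C\cE^k$, the bounds follow from the discrete Gronwall lemma, (A3), (A4), and Korn's inequality.
\end{proof}

\begin{proposition}[Weak convergence]\label{prop:weak}
Along a subsequence, for every $t\in I$,
\[
(\bar u_\tau,\bar\alpha_\tau)(t)\rightharpoonup(u,\alpha)(t)\ \text{ in }H^1,\qquad
(\bar v_\tau,\bar\pi_\tau,\bar\zeta_\tau)(t)\rightharpoonup(\dot u,\pi,\zeta)(t)\ \text{ in }L^2 .
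\]
Moreover, $D\bar\pi_\tau$, $\nabla\bar p_\tau$, $\nu D\bar\alpha_\tau$ converge weakly in $L^2(Q)$ to $\dot\pi$, $\nabla p$, $\nu\dot\alpha$, and $(\underline\alpha_\tau,\underline\theta_\tau)\to(\alpha,\theta)$ in $L^1(Q)$. The limit is an admissible process and satisfies \eqref{wat}. The temperature is given by \eqref{duhamel} with the weak* limit of $\bar r_\tau$ as its source.
\end{proposition}

\begin{proof}
By \eqref{step1}, $\varrho D\bar v_\tau$ is bounded in $L^2(I;V^*)$ and $D\bar\zeta_\tau$ is bounded in $L^2(I;(H^1)^*)$. The Arzel\`a--Ascoli theorem then gives the pointwise convergences of $\bar u_\tau,\bar v_\tau,\bar\pi_\tau,\bar\zeta_\tau$. For the damage we apply Helly's theorem to the nondecreasing sequence $\alpha^k+bk\tau$, which also gives $\|\bar\alpha_\tau-\underline\alpha_\tau\|_{L^1(Q)}\le C\tau$.

The map $(s,y)\mapsto K(\cdot-s,\cdot,y)1_{(s,T)}$ is continuous from $\overline Q$ to $L^1(Q)$. Indeed, the times in $(s,s+\epsilon)$ contribute at most $\epsilon$ to the norm, and $K$ is uniformly continuous for the others. Hence weak* convergence of $\bar r_\tau$ implies strong convergence of $\theta_\tau$ in $L^1(Q)$, and so also of $\underline\theta_\tau$.

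The momentum and water equations are linear in the weakly converging quantities, with bounded coefficients that converge in measure. They pass to the limit. For $0\le\phi\in C^1(\overline Q)$, the functions $(|g'(\bar\alpha_\tau)|\phi)^{1/2}\C_1^{1/2}\bar e_\tau$ converge weakly in $L^2(Q)$, so $\int_QY\phi\le\liminf\int_Q\bar Y_\tau\phi$. Therefore $\lambda^k\ge0$ passes to the limit. Localizing in time with a countable dense family of test functions and using Fatou's lemma, we get \eqref{VI}. If $\nu=0$, the same argument works at each fixed $t>0$, and (A6) covers $t=0$.
\end{proof}

\subsection{The energy estimate from below}
In this subsection $(u,\pi,\zeta,\alpha)$ is any admissible process, and constants may depend on it. Put
\[
\gamma(t)=1+\alpha(t)+bt\ge1,\qquad \delta_h\gamma(s)=\gamma(s+h)-\gamma(s)\ge0 .
\]
The one-sided limits $\gamma(t\pm)$ and $\alpha(t\pm)$ exist strongly in $L^2$ and weakly in $H^1$.

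Choose $L>0$ such that $\chi'(\alpha)\le L\gamma$. Let $B(y,z)=\io\kappa\nabla y{\cdot}\nabla z+Lyz\dd x$, with associated norm $\|\cdot\|_B$. By \eqref{VI}, $\gamma$ is a supersolution:
\begin{equation}\label{super}
0\le\io Y\phi\dd x\le B(\gamma,\phi)+\nu\io\dot\gamma\phi\dd x\qquad\text{for all }\phi\in H^1_+ .
\end{equation}
We call a time \emph{good} if \eqref{VI}, and hence \eqref{super}, holds at it. Almost every time is good.

On an interval $[t_0,t_1]$, and for $0<h<(t_1-t_0)/2$, we use the central difference
\[
[y]_h(s)=y(s'')-y(s'),\qquad s'=\max(s-h,t_0),\quad s''=\min(s+h,t_1).
\]
If $y\in H^1(t_0,t_1;X)$ for a Hilbert space $X$, then $[y]_h/2h\to\dot y$ in $L^2(t_0,t_1;X)$, with norm at most that of $\dot y$. For symmetric bilinear forms $A_s$, a change of variables gives
\begin{align}
\int_{t_0}^{t_1}A_s(y(s),[y]_h(s))\dd s={}&\int_{t_1-h}^{t_1}A_s(y(s),y(t_1))\dd s-\int_{t_0}^{t_0+h}A_s(y(s),y(t_0))\dd s\notag\\
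&+\int_{t_0}^{t_1-h}(A_s-A_{s+h})(y(s),y(s+h))\dd s .\label{shift}
\end{align}

\begin{lemma}[Energy of the waves]\label{lem:wave}
For all $0\le t_0<t_1\le T$,
\[
\cW(t_1,\alpha(t_1-))-\cW(t_0,\alpha(t_0+))+\int_{t_0}^{t_1}\cP\dd s=-\lim_{h\to0}\cC_h,
\]
where
\[
\cC_h=\frac1{2h}\int_{t_0}^{t_1-h}\!\!\io\big(g(\alpha(s))-g(\alpha(s+h))\big)\,\C_1e(s){:}e(s+h)\dd x\dd s .
\]
\end{lemma}

\begin{proof}
The function $[u]_h/2h$ lies in $L^2(t_0,t_1;V)\cap H^1(t_0,t_1;L^2)$. We test \eqref{mom} by it and integrate the inertial term by parts. By symmetry, $\int_{t_0}^{t_1}\!\io\varrho\dot u\cdot\partial_s[u]_h=0$. By weak continuity of $\dot u$, the boundary terms converge to the difference of the kinetic energies at $t_1$ and $t_0$.

We expand the stress term by \eqref{algebra}. The terms with $f$, $[\pi]_h$, $[\zeta]_h$, and $[e_\flat]_h$ converge to $\int\cP$. To the two remaining terms we apply \eqref{shift}, whose last integral produces $\cC_h$. As $s\uparrow t_1$, we have $e(s)\rightharpoonup e(t_1)$ weakly and $\C(\alpha(s))e(t_1)\to\C(\alpha(t_1-))e(t_1)$ strongly in $L^2$. Hence
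\[
\frac1{2h}\int_{t_1-h}^{t_1}\!\io\C(\alpha(s))e(s){:}e(t_1)\dd x\dd s\to\frac12\io\C(\alpha(t_1-))e(t_1){:}e(t_1)\dd x .
\]
The endpoint $t_0$ and the pressure are treated in the same way.
\end{proof}

The commutator $\cC_h$ involves the strain at two times. The next inequality allows us to control it by the damage inequality at these two times. With $C=0$ it is the Loewner condition for $2\times2$ matrix monotonicity \cite{Don}, which fails for the Ambrosio--Tortorelli law.

\begin{lemma}[Two-point inequality]\label{lem:two}
For $a<a'$ in $J$,
\[
g(a)-g(a')\le\big(1+C\min(a'-a,1)\big)\,(a'-a)\sqrt{g'(a)g'(a')} .
\]
\end{lemma}

\begin{proof}
If $a'-a\le1$, this follows from the Lipschitz continuity of $\log|g'|$. It remains to show that the ratio of $g(a)-g(a')$ to $(a'-a)\sqrt{g'(a)g'(a')}$ is bounded.

Let $A=1+bT+a$ and $A'=1+bT+a'$, so that $|g'(a)|$ is comparable to $A^{-q}$. If $A'\le2A$, the values of $g'$ on $[a,a']$ are comparable to each other. If $A'>2A$, then $g(a)-g(a')\le CA^{1-q}$ because $q>1$. On the other hand, because $q\le2$,
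\[
(a'-a)\sqrt{g'(a)g'(a')}\ge c\,(A')^{1-q/2}A^{-q/2}\ge c\,A^{1-q}.\qedhere
\]
\end{proof}

The error in Lemma~\ref{lem:two} matters only where the increment of damage is large. We now show that this happens on a set of small capacity, once finitely many times are removed.

\begin{lemma}[Continuity in capacity]\label{lem:cap}
For every $\epsilon>0$ there are a partition $0=t_0<\dots<t_N=T$ and $z\in H^1_+$ such that $\|z\|_B\le\epsilon$ and
\[
d_i:=\gamma(t_i-)-\gamma(t_{i-1}+)\le z\quad\text{a.e. in }\Omega,\qquad i=1,\dots,N.
\]
\end{lemma}

\begin{proof}
For a partition, let $M=\max_id_i$. Then $\|M\|_B^2\le\sum_i\|d_i\|_B^2$. We construct a sequence of partitions whose functions $M_j$ are bounded in $H^1$ and tend to $0$ in $L^2$. By Mazur's lemma, some finite convex combination $z$ of the $M_j$ then has $\|z\|_B\le\epsilon$. On the common refinement of the partitions involved, $d_i\le\min_jM_j\le z$, as required.

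Let $\mu(s)=\|\gamma(s)\|_B^2$. If $s$ is good and $t>s$, testing \eqref{super} by $\gamma(t)-\gamma(s)$ gives
\begin{equation}\label{orth}
\|\gamma(t)-\gamma(s)\|_B^2\le\mu(t)-\mu(s)+2\nu\io\dot\gamma(s)\big(\gamma(t)-\gamma(s)\big)\dd x .
\end{equation}

\emph{Case $\nu=0$.} By \eqref{orth}, $\mu$ is nondecreasing on the good times. With limits taken along good times, weak lower semicontinuity gives $\|d_i\|_B^2\le\mu(t_i-)-\mu(t_{i-1}+)$. Since $\mu$ is bounded and monotone, we can choose a partition for which all these differences are at most $1/j$. Their sum is bounded independently of $j$. Fix $n>2$ such that $H^1\subset L^n(\Omega)$. Then
\[
\io M_j^n\dd x\le C\sum_i\|d_i\|_B^n\le Cj^{1-n/2}\to0 .
\]

\emph{Case $\nu>0$.} Let $h=T/j$. We take the interior points $s_0,s_0+h,\dots,s_0+(j-1)h$, with a shift $s_0\in(0,h)$. For a.e.\ shift all these points are good, and we sum \eqref{orth} over consecutive ones. The terms with $\mu$ telescope. The mean over $s_0$ of the remaining sum is
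\[
\frac{2\nu}h\int_0^{T-h}\!\!\io\dot\gamma\,\delta_h\gamma\dd x\dd s\le2\nu\|\dot\gamma\|_{L^2(Q)}^2 .
\]
The first and last intervals contribute bounded terms. So $\sum_i\|d_i\|_B^2\le C$ for a suitable shift. Finally, $\|M_j\|^2\le\sum_i\|d_i\|^2\le h\|\dot\gamma\|^2_{L^2(Q)}\to0$.
\end{proof}

The work done on the damage at the time scale $h$ is measured by
\[
\Lambda_h(s)=\delta_h\gamma(s)\big(Y(s)+Y(s+h)\big)\ge0 .
\]
On any interval, and a.e.\ in $\Omega$, monotonicity of $\gamma$ gives
\begin{equation}\label{Lam}
\int_{t_0}^{t_1-h}\Lambda_h\dd s\le\int_{t_0}^{t_1}Y[\gamma]_h\dd s .
\end{equation}

\begin{lemma}[Work on sets of small capacity]\label{lem:work}
For $0<h<T/2$,
\[
\frac1{2h}\int_0^{T-h}\!\!\io\Lambda_h\dd x\dd s\le C .
\]
Moreover, for every $\epsilon>0$ there is $\epsilon'>0$ such that, for all $z\in H^1_+$ with $\|z\|_B\le\epsilon'$ and all $0<h<T/2$,
\[
\frac1{2h}\int_0^{T-h}\!\!\int_{\{z>\epsilon\}}\Lambda_h\dd x\dd s\le\epsilon .
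\]
\end{lemma}

\begin{proof}
Central differences are taken on $[0,T]$ in this proof. Test \eqref{super} by $[\gamma]_h/2h$ and use \eqref{Lam} and \eqref{shift}. This gives the first claim with $C=\sup_s\|\gamma(s)\|_B^2+\nu\|\dot\gamma\|^2_{L^2(Q)}$.

For the second claim we truncate $\gamma$ by a small stationary supersolution. Given $k>0$, let
\[
y=kz/\epsilon+(\gamma(T)+1-k)_+ ,
\]
and let $\omega$ minimize $\|\cdot\|_B$ over $\{\omega\in H^1:\omega\ge y\}$. Then
\[
\|\omega\|_B\le\|y\|_B,\qquad B(\omega,\phi)\ge0\ \text{ for }\phi\in H^1_+,\qquad \omega\ge\gamma(T)+1\ \text{ on }\{z>\epsilon\}.
\]
Choosing first $k$ large and then $\epsilon'$ small makes $\|\omega\|_B$ as small as we wish.

Put $\tilde\gamma=\min(\gamma,\omega)$, which is nondecreasing in time. At good times it satisfies the Kato-type inequality
\begin{equation}\label{kato}
\int_{\{\gamma<\omega\}}Y\phi\dd x\le B(\tilde\gamma,\phi)+\nu\int_{\{\gamma<\omega\}}\dot\gamma\phi\dd x\qquad\text{for all }\phi\in H^1_+ .
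\end{equation}
To see this, let $\phi$ be bounded and set $\xi_n=\min(1,n(\omega-\gamma)_+)$. Test \eqref{super} by $\xi_n\phi$ and add $B(\omega,(1-\xi_n)\phi)\ge0$ to the right-hand side. The term containing $\nabla\xi_n$ is $\kappa\io\phi\,\nabla(\gamma-\omega){\cdot}\nabla\xi_n\dd x\le0$ and can be dropped. Since $\xi_n\to1_{\{\gamma<\omega\}}$, we obtain \eqref{kato}. Unbounded $\phi$ are reached by truncation.

Now take $\phi=[\tilde\gamma]_h/2h$ in \eqref{kato} and integrate in time. On $\{z>\epsilon\}$ we have $\tilde\gamma=\gamma<\omega$ at all times. Everywhere we have $0\le[\tilde\gamma]_h\le[\gamma]_h$, and $\{\gamma<\omega\}\subset\{\omega>1\}$. By \eqref{Lam} and \eqref{shift},
\begin{align*}
\frac1{2h}\int_0^{T-h}\!\!\int_{\{z>\epsilon\}}\Lambda_h\dd x\dd s\le{}&\frac12\sup_s\|\tilde\gamma(s)\|_B\big(\|\tilde\gamma(0)\|_B+\|\tilde\gamma(T)\|_B\big)\\
&+\nu\|\dot\gamma\|_{L^2(I\times\{\omega>1\})}\|\dot\gamma\|_{L^2(Q)} .
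\end{align*}
Finally, $0\le\tilde\gamma\le\omega$, $|\nabla\tilde\gamma(s)|\le|\nabla\omega|+1_{\{\omega>1\}}|\nabla\gamma(s)|$, and $|\{\omega>1\}|\le\|\omega\|^2$. So the supremum stays bounded, and the right-hand side tends to $0$ as $\|\omega\|_B\to0$, uniformly in $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $t\in(0,T]$ and $\epsilon>0$, and take $\epsilon'\le\epsilon$ from Lemma~\ref{lem:work}. Lemma~\ref{lem:cap} provides a partition and a function $z$ with $\|z\|_B\le\epsilon'$. We add $t$ to the partition. In Steps 1 and 2, $(t_0,t_1)$ denotes any one of its intervals. In central differences of $\alpha$ and $\gamma$, the endpoint values are replaced by the limits at $t_0+$ and $t_1-$. Terms $o(1)$ refer to $h\to0$.

\emph{Step 1: the commutator.} Since $\alpha(s+h)+bh=\alpha(s)+\delta_h\gamma(s)$, we can write
\[
g(\alpha(s))-g(\alpha(s{+}h))=\big[g(\alpha(s))-g(\alpha(s){+}\delta_h\gamma(s))\big]+\big[g(\alpha(s{+}h){+}bh)-g(\alpha(s{+}h))\big].
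\]
The second bracket contributes $-b\int_{t_0}^{t_1}\!\io Y+o(1)$ to $\cC_h$. Indeed, $(g(\alpha+bh)-g(\alpha))/h\to bg'(\alpha)$ boundedly, and time translations are continuous in $L^2(Q)$.

To the first bracket we apply Lemma~\ref{lem:two}. By convexity of $g$ and the Cauchy--Schwarz inequality,
\[
\sqrt{g'(\alpha(s))\,g'(\alpha(s{+}h){+}bh)}\ \big|\C_1e(s){:}e(s{+}h)\big|\le2\sqrt{Y(s)Y(s{+}h)}\le Y(s)+Y(s{+}h).
\]
For $t_0<s<t_1-h$ we have $\delta_h\gamma(s)\le z$, and so $\min(\delta_h\gamma,1)\le\epsilon+1_{\{z>\epsilon\}}$. Using \eqref{Lam}, we arrive at
\begin{equation}\label{est1}
\cC_h\le\int_{t_0}^{t_1}\!\!\io Y\Big(\frac{[\gamma]_h}{2h}-b\Big)\dd x\dd s
+\frac C{2h}\int_{t_0}^{t_1-h}\!\!\io\big(\epsilon+1_{\{z>\epsilon\}}\big)\Lambda_h\dd x\dd s+o(1).
\end{equation}

\emph{Step 2: the damage inequality.} We have $[\gamma]_h=[\alpha]_h+b(s''-s')\in H^1_+$. By the definition of $\lambda$,
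\[
\io Y[\gamma]_h\dd x=\io\big(\nu\dot\alpha+\chi'(\alpha)\big)[\gamma]_h+\kappa\nabla\alpha{\cdot}\nabla[\alpha]_h\dd x-\langle\lambda,[\gamma]_h\rangle .
\]
We divide by $2h$, integrate over $(t_0,t_1)$, and consider the terms in turn.

The viscous term tends to $\int\!\!\int\nu\dot\alpha(\dot\alpha+b)$. By \eqref{shift}, the gradient term tends to $\frac\kappa2\|\nabla\alpha(t_1-)\|^2-\frac\kappa2\|\nabla\alpha(t_0+)\|^2$.

For $\phi\in H^1_+$, smooth approximation gives $\langle\lambda,\phi\rangle\ge\io\lac\phi\dd x$. Also $[\gamma]_h/2h\to\dot\gamma$ a.e. By Fatou's lemma, the lower limit of $\frac1{2h}\int\langle\lambda,[\gamma]_h\rangle$ is at least $\int\!\!\int\lac\dot\gamma$.

For the term with $\chi'$, assumption (A3) and $0\le\gamma(s)-\gamma(s')\le z$ give
\begin{align*}
\chi'(\alpha(s))[\alpha]_h(s)&\le[\chi(\alpha)]_h(s)+C|\alpha(s)-\alpha(s')|^2\\
&\le[\chi(\alpha)]_h(s)+Cz\big(\gamma(s)-\gamma(s')\big)+Ch^2 .
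\end{align*}
Here $\frac1{2h}\int\!\!\int[\chi(\alpha)]_h$ tends to $\io\chi(\alpha(t_1-))-\chi(\alpha(t_0+))\dd x$, and
\[
\int_{t_0}^{t_1}\gamma(s)-\gamma(s')\dd s\le h\big(\gamma(t_1-)-\gamma(t_0+)\big).
\]
The part $b(s''-s')$ of $[\gamma]_h$ contributes $b\int\!\!\int\chi'(\alpha)$ in the limit.

Recalling that $\langle\lambda,1\rangle=\io\nu\dot\alpha+\chi'(\alpha)-Y\dd x$, we obtain
\begin{align}
\int_{t_0}^{t_1}\!\!\io Y\Big(\frac{[\gamma]_h}{2h}-b\Big)\dd x\dd s\le{}&\cH(\alpha(t_1-))-\cH(\alpha(t_0+))+\int_{t_0}^{t_1}\nu\|\dot\alpha\|^2+b\langle\lambda,1\rangle\dd s\notag\\
&-\int_{t_0}^{t_1}\!\!\io\lac\dot\gamma\dd x\dd s+C\io z\big(\gamma(t_1-)-\gamma(t_0+)\big)\dd x+o(1).\label{est2}
\end{align}

\emph{Step 3: jumps.} If $\nu>0$, then $\alpha$ has no jumps. Let $\nu=0$ and $s\in(0,T]$. We pass to the limit in \eqref{VI} along good times $s_n\uparrow s$. Since $e(s_n)\rightharpoonup e(s)$, lower semicontinuity as in Proposition~\ref{prop:weak} shows that \eqref{VI} holds for the pair $(e(s),\alpha(s-))$. By convexity of $g$ and $\chi$,
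\[
\cE(s,\alpha(s-)+\phi)\ge\cE(s,\alpha(s-))\qquad\text{for all }\phi\in H^1_+ .
\]
In particular, $\cE(s,\alpha(s))$ and $\cE(s,\alpha(s+))$ are at least $\cE(s,\alpha(s-))$. By (A6), also $\cE(0,\alpha(0+))\ge\cE(0)$.

\emph{Step 4: summation.} Insert \eqref{est1} and \eqref{est2} in Lemma~\ref{lem:wave}, and sum over the finitely many intervals contained in $(0,t)$. By Step 3, the contributions of the partition points have the favorable sign. By Lemma~\ref{lem:work}, the terms with $\Lambda_h$ add up to at most $C\epsilon$ for every small $h$. The terms with $z$ from \eqref{est2} add up to at most $C\|z\|\,\|\gamma(T)\|\le C\epsilon$. These constants do not depend on the partition. Letting $h\to0$ gives
\[
\cG(t)\ge\int_0^t\!\!\io\lac\dot\gamma\dd x\dd s-C\epsilon .
\]
Since $\epsilon$ is arbitrary and $\dot\gamma=\dot\alpha+b$, the theorem follows.
\end{proof}

\subsection{Strong convergence}
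The following proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}[Convergence for $\tau\to0$]
The limit in Proposition~\ref{prop:weak} is a weak solution. It satisfies \eqref{total} and $\lac(\dot\alpha+b)=0$ a.e., and for every $t\in I$,
\[
X_\tau(t):=\|\bar v_\tau(t)-\dot u(t)\|^2+\|\bar e_\tau(t)-e(t)\|^2+\|\bar p_\tau(t)-p(t)\|^2+\|\bar\alpha_\tau(t)-\alpha(t)\|_{H^1}^2\to0 .
\]
\end{proposition}

\begin{proof}
Fix $t$ and let $Q_t=(0,t)\times\Omega$. Terms $o(1)$ now refer to $\tau\to0$. Use \eqref{denergy} for the step containing $t$, and drop the dissipation after time $t$. The right-hand side converges to that of \eqref{balance}. We bound the terms on the left from below.

Expanding the quadratic forms around the weak limits shows that the discrete energy is at least $\cE(t)+cX_\tau(t)-o(1)$. The Darcy and viscous terms are expanded in the same way.

The plastic term is the integral of $R+R^*$. Ioffe's theorem \cite{Iof} states that $\int F(y_n,w_n)$ is lower semicontinuous under strong $L^1$-convergence of $y_n$ and weak $L^1$-convergence of $w_n$, provided $F\ge0$ is lower semicontinuous and convex in $w$. So the lower limit of the plastic term is at least $\int_{Q_t}R(\alpha,\theta;\dot\pi)+R^*(\alpha,\theta;S)$.

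In the healing term the strain appears with the unfavorable sign. Since $g'$ is bounded, expanding $\bar Y_\tau$ around $e$ gives
\[
\int_0^t\langle\bar\lambda_\tau,1\rangle\dd s\ge\int_0^t\langle\lambda,1\rangle\dd s-C\int_0^tX_\tau\dd s-o(1).
\]

Collecting these estimates and using \eqref{wat}, we obtain
\begin{align}
&cX_\tau(t)+c\|\nabla(\bar p_\tau-p)\|^2_{L^2(Q_t)}+\nu\|D\bar\alpha_\tau-\dot\alpha\|^2_{L^2(Q_t)}\notag\\
&\qquad+\int_{Q_t}R(\alpha,\theta;\dot\pi)+R^*(\alpha,\theta;S)-S{:}\dot\pi\dd x\dd s+\cG(t)\le Cb\int_0^tX_\tau\dd s+o(1).\label{final}
\end{align}
Every term on the left is nonnegative, by the Fenchel--Young inequality and Theorem~\ref{thm:lower}. The functions $X_\tau$ are uniformly bounded. By Fatou's lemma, $X=\limsup X_\tau$ satisfies $X(t)\le C\int_0^tX\dd s$, and hence $X\equiv0$.

Thus all terms on the left of \eqref{final} vanish in the limit. The vanishing of the Fenchel--Young term is \eqref{pla}. The identity $\cG\equiv0$ is \eqref{balance}, and by Theorem~\ref{thm:lower} it implies $\lac(\dot\alpha+b)=0$ a.e.

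It remains to identify the heat source. We now know that $\bar S_\tau$, $\nabla\bar p_\tau$, and $\nu D\bar\alpha_\tau$ converge strongly in $L^2(Q)$, and that $\bar Y_\tau\to Y$ in $L^1(Q)$. Hence $\int_Q\phi\,\bar r_\tau\to\int_Q\phi\,r$ for all $\phi\in C^1(\overline Q)$. Proposition~\ref{prop:weak} then gives \eqref{duhamel}. Integrating \eqref{duhamel} over $\Omega$ and adding \eqref{balance} yields \eqref{total}.
\end{proof}

\section{Conclusion}\label{sec:concl}
For a rock with linear elastic response at fixed damage, dynamic rupture can be described without a viscous stress and without strain gradients. The solutions account for all the energy, as kinetic and stored energy, fracture energy, and heat. The control of the strain that replaces these regularizations comes from the damage inequality itself, which bounds the energy release rate by $-\kappa\Delta\alpha$ plus lower-order terms.

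This also explains the hypotheses. If $g'$ vanishes at a finite value of damage, the damage inequality gives no information on the strain in the fully broken region, and Lemma~\ref{lem:two} fails there. We do not know whether Theorem~\ref{thm:lower} remains true for such laws in three dimensions. The bound on the healing rate is used in Step 1 of its proof, and again to absorb the last term of \eqref{final}. Uniqueness is not addressed.

A nonlinear stress--strain relation, such as a tension--compression split or the non-Hookean and large-strain energies of \cite{RS}, makes the momentum equation quasilinear. Shocks may then dissipate energy on their own, so an extension to that setting would have to count them as a further source of heat.

\end{document}
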